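\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,tikz-cd,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aa}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ii}{\mathcal I}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Ww}{\mathcal W}
\newcommand{\FG}{\mathscr F}
\newcommand{\FF}{\mathbb F}
\newcommand{\Ss}{\mathscr S}
\newcommand{\Sp}{\mathscr S\!p}
\newcommand{\uS}{\underline{\mathscr S}_*}
\newcommand{\uSp}{\underline{\mathscr S\!p}}
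\newcommand{\uF}{\underline{\mathbb F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cc}{\textup{eq-cc}}
\newcommand{\Un}{{\textstyle\int}}
\newcommand{\iso}{\xrightarrow{\;\sim\;}}
\newcommand{\uFun}{\underline{\mathrm{Fun}}}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Glo}{Glo}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[The universal property of equivariant spectra]{A short proof of the universal property\\ of equivariant spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cnossen, Lenz, and Linskens that genuine equivariant spectra form the free equivariantly presentable and equivariantly stable global category. An end formula reduces the statement to a single finite group, where it follows from the Spanier--Whitehead description of $G$-spectra and isotropy separation. The argument uses neither global homotopy theory nor Mackey functors, and it involves no monoidal structure on spectra or on parametrized categories.
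\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Genuine $G$-spectra are made from pointed $G$-spaces by inverting representation spheres, and one reward for doing so is the \emph{Wirthm\"uller isomorphism} between induction and coinduction. It is natural to ask whether this isomorphism in turn characterizes them. The question involves several groups at once, and a good setting for it is provided by the \emph{global categories} of \cite{CLL_Global}: coherent systems of categories\footnote{The word `category' means `$\infty$-category' in this article.} $\Cc(G)$, one for each finite group, with restrictions along all homomorphisms. Such a system is \emph{equivariantly cocomplete} if it has colimits and induction functors compatible with restriction, and \emph{equivariantly stable} if in addition it consists of stable categories and has Wirthm\"uller isomorphisms.

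Cnossen, Lenz, and Linskens answered the question in \cite[Theorem~9.4]{CLL_Partial}, refining a statement for one fixed group due to Nardin \cite[Theorem~A.4]{Nardin}. The purpose of this article is to give a short proof of their result:

\begin{introthm}[Universal property of genuine equivariant spectra]\label{thm:A}
Genuine equivariant spectra form an equivariantly presentable and equivariantly stable global category $\uSp$. If $\Dd$ is any equivariantly cocomplete and equivariantly stable global category, then evaluating at the sphere spectrum $\mathbb S$ is an equivalence of global categories
\[
\uFun^{\cc}_{\Glo}(\uSp,\Dd)\iso\Dd.
\]
\end{introthm}

As in \cite{CLL_Partial}, we define $\uSp$ by means of symmetric spectra, and $\Dd$ need not be presentable or even locally small. In fact, we will only use that $\Dd$ is \emph{weakly stable}: its values are stable and induction is right adjoint to restriction via \emph{some} adjunction.

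The original proof builds a free object from parametrized commutative monoids, embeds both it and $\uSp$ into $G$-global spectra, and invokes the universal property of the latter from \cite{CLL_Global}. The changes of indexing category this requires are controlled by a theory of clefts and fractured topoi. The case of a fixed group is then deduced at the end.

\subsection*{One group at a time}
We go in the opposite direction, starting from the following formal observation.

\begin{introthm}[Local-to-global principle, Theorem~\ref{thm:local-global}]\label{thm:B}
An equivariantly cocomplete global category has the universal property of Theorem~\ref{thm:A} with respect to weakly stable targets as soon as all of its underlying $G$-categories do.
\end{introthm}

For a fixed group $G$ there is a single sphere to invert, that of the regular representation $\rho$, so that $G$-spectra are a sequential colimit of copies of pointed $G$-spaces. Maps from this colimit to a $G$-category $\Ee$ form the limit of the tower
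\[
\cdots\xrightarrow{S^\rho\otimes-}\Ee(G)\xrightarrow{S^\rho\otimes-}\Ee(G),
\]
and the proof is completed by:

\begin{introthm}[Invertibility of spheres, Theorem~\ref{thm:invertible}]\label{thm:C}
Representation spheres act invertibly on every weakly stable $G$-category.
\end{introthm}

Apart from non-parametrized higher category theory, the inputs are Elmendorf's theorem and four classical facts about $G$-spectra, listed as \ref{S1}--\ref{S4} in Section~\ref{sec:spectra}.

Several parts of this strategy have precedents. The closest is the work of Linskens \cite{Linskens}, extended to compact Lie groups by Brink and Lenz \cite{BrinkLenz}, which shows that $\uSp$ is free among those equivariantly \emph{presentable} global categories on which representation spheres act invertibly. This approach starts from the global universal property of equivariant spaces, and it uses module structures on parametrized presentable categories and the symmetric monoidal inversion of \cite{Robalo} and \cite[Appendix~C]{GepnerMeier}. Theorem~\ref{thm:B} lets us replace all of this by the tower above. The link between Wirthm\"uller isomorphisms and invertible spheres is also known in several forms: see Campion \cite{Campion} and Cnossen \cite{Cnossen} for symmetric monoidal versions phrased in terms of dualizability, \cite[Appendix~A]{HKK} for presentable $G$-categories, and \cite{Blumberg,DottoMoi,HilmanLinskens} for versions phrased in terms of excision. Our proof of Theorem~\ref{thm:C} follows the familiar pattern of an induction over subgroups, but it only involves the unit and counit of one adjunction. Finally, one can approach $\uSp$ through spans, using their universal property \cite{Nardin,CLL_Spans} and the comparison of $G$-spectra with spectral Mackey functors \cite{CMNN}. We need neither of these theorems. What we claim as our own is Theorem~\ref{thm:B} with its proof by an end formula, the elementary proof of Theorem~\ref{thm:C} in the above generality, and the resulting proof of Theorem~\ref{thm:A}.

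\subsection*{Organization}
Section~\ref{sec:prelim} collects the definitions, and Section~\ref{sec:local-global} proves Theorem~\ref{thm:B}. In Section~\ref{sec:spaces} we treat pointed $G$-spaces and construct their action on $G$-categories. We prove Theorem~\ref{thm:C} in Section~\ref{sec:spheres} and Theorem~\ref{thm:A} in Section~\ref{sec:spectra}.

\subsection*{Conventions}
We write $\Cat$ for the very large category of large categories, $\Hom$ for mapping spaces, and $(-)^\simeq$ for groupoid cores. `Cocomplete' and `cocontinuous' refer to small colimits. We use the calculus of mates \cite{KellyStreet} freely, as well as the \emph{end formula} \cite[Proposition~5.1]{GHN}: for functors $F,F'\colon I\to\Mm$, the space $\Hom(F,F')$ is naturally the limit of the spaces $\Hom(F(i),F'(j))$ over the twisted arrow category of morphisms $i\to j$ in $I$.

\section{Preliminaries on global categories and \texorpdfstring{$G$}{G}-categories}\label{sec:prelim}
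Let $\FG$ be the $(2,1)$-category of finite groupoids and $\Glo\subset\FG$ the full subcategory of connected ones. For $X\in\FG$, let $\FF_X\subset\FG_{/X}$ be the full subcategory of faithful functors $T\to X$. Every morphism of $\FF_X$ is faithful, $(\FF_X)_{/T}\simeq\FF_T$, and pullbacks and finite coproducts in $\FF_X$ are formed in $\FG$. Taking fibers gives an equivalence $\FF_X\simeq\Fun(X,\Fin)$, natural for pullback on the left and restriction on the right. Thus $\FF_{BG}$ is the category of finite $G$-sets, with $BH\to BG$ corresponding to $G/H$.

\begin{definition}
A \emph{global category} is a functor $\FG^\op\to\Cat$ preserving finite products, and an \emph{$X$-category} is a functor $\FF_X^\op\to\Cat$ preserving finite products. Natural transformations are called \emph{global functors} and \emph{$X$-functors}, respectively. We write $\Cc|_X$ for the $X$-category underlying a global category $\Cc$, and likewise $\Ee|_T$ for the $T$-category underlying an $X$-category $\Ee$ when $T\in\FF_X$. We often abbreviate $BG$ to $G$.
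\end{definition}

In both cases such a functor amounts to an arbitrary functor on the connected objects. In particular, global categories are the same as functors $\Glo^\op\to\Cat$. The next definitions are those of \cite{CLL_Global,CLL_Partial}, written out for not necessarily connected groupoids. They apply both to global categories and to $X$-categories; in the second case all groupoids, maps, and squares are to be taken in $\FF_X$.

\begin{definition}\label{def:cocomplete}
We call $\Cc$ \emph{equivariantly cocomplete} if
\begin{enumerate}
\item each $\Cc(T)$ is cocomplete and each restriction $g^*=\Cc(g)$ is cocontinuous;
\item for faithful $f$, the functor $f^*$ has a left adjoint $f_!$, called \emph{induction};
\item for each pullback square
\begin{equation}\label{eq:pullback}
\begin{tikzcd}
U'\arrow[r,"f'"]\arrow[d,"g'"']&T'\arrow[d,"g"]\\
U\arrow[r,"f"']&T
\end{tikzcd}
\end{equation}
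with $f$ faithful, the Beck--Chevalley map $f'_!g'^*\to g^*f_!$ is invertible.
\end{enumerate}
It is \emph{equivariantly presentable} if moreover each $\Cc(T)$ is presentable. A functor $F\colon\Cc\to\Dd$ \emph{commutes with induction} if the Beck--Chevalley maps $f_!F\to Ff_!$ are invertible, and it is \emph{equivariantly cocontinuous} if it is also fiberwise cocontinuous. We write $\Fun^\cc(\Cc,\Dd)$ for the category of such functors and $\Hom^\cc(\Cc,\Dd)$ for its core.
\end{definition}

Suppose $\Cc$ is equivariantly cocomplete and \emph{pointed}, i.e.\ each $\Cc(T)$ has a zero object. For faithful $f\colon U\to T$ the diagonal $U\to U\times_TU$ is the inclusion of a summand, so that (3) exhibits $Z$ as a coproduct summand of $f^*f_!Z$. Sending the complementary summand to zero defines a projection $\nu_f\colon f^*f_!\to\id$.

\begin{definition}
Let $\Cc$ be equivariantly cocomplete, with each $\Cc(T)$ stable.
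\begin{enumerate}
\item $\Cc$ is \emph{equivariantly stable} if for all faithful $f$ the functor $f^*$ has a right adjoint $f_*$, the Beck--Chevalley maps $g^*f_*\to f'_*g'^*$ for \eqref{eq:pullback} are invertible, and the adjunct $\Nm_f\colon f_!\to f_*$ of $\nu_f$ is invertible.
\item $\Cc$ is \emph{weakly stable} if for all faithful $f$ there exists an adjunction $f^*\dashv f_!$.
\end{enumerate}
\end{definition}

The first condition implies the second. Note that for us both of them include equivariant cocompleteness.

\begin{remark}\label{rk:cores}
Let $\Dd^{[n]}=\Fun([n],\Dd(-))$. It inherits each of the above properties from $\Dd$, with colimits and adjoints formed pointwise, and
\[
\Hom([n],\Fun^\cc(\Cc,\Dd))\simeq\Hom^\cc(\Cc,\Dd^{[n]}).
\]
For a global category $\Dd$ and $X\in\FG$, the global category $\Dd(X\times-)$ inherits these properties as well, and the left hand side in Theorem~\ref{thm:A} is by definition
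\[
\uFun^\cc_{\Glo}(\Cc,\Dd)(X)=\Fun^\cc(\Cc,\Dd(X\times-)).
\]
As the functors $\Hom([n],-)$ jointly detect equivalences of categories, it suffices to verify the universal properties below on the spaces $\Hom^\cc$.
\end{remark}

\begin{lemma}\label{lem:generators}
Let $F\colon\Cc\to\Ee$ be a fiberwise cocontinuous functor of equivariantly cocomplete $X$-categories. Let $u_n\colon\Cc_n\to\Cc$ be a family of $X$-functors such that each $\Cc_n$ has inductions, each $u_n$ commutes with them, and the images of the $u_n$ generate $\Cc(T)$ under colimits for all connected $T$. Then $F$ commutes with induction if and only if every $Fu_n$ does.
\end{lemma}
\begin{proof}
Inducing from components, we see that the images generate $\Cc(T)$ for all $T$. The map $f_!F\to Ff_!$ is a transformation of cocontinuous functors, so it is invertible if and only if it is so on these images. By the pasting law for mates, its value at $u_nZ$ is invertible if and only if the Beck--Chevalley map of $Fu_n$ is invertible at $Z$.
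\end{proof}

We write $\Un\Ee\to\FF_X$ for the cartesian fibration classified by an $X$-category $\Ee$, so that $X$-functors correspond to functors over $\FF_X$ preserving cartesian edges. If $\Ee$ has inductions, this is also a cocartesian fibration, and commuting with induction means preserving cocartesian edges.

\begin{lemma}\label{lem:square}
Let $\Ee$ be an equivariantly cocomplete $X$-category, and consider a square in $\Un\Ee$ over a pullback \eqref{eq:pullback} whose left edge is cartesian and whose bottom edge is cocartesian. Then its top edge is cocartesian if and only if its right edge is cartesian.
\end{lemma}
\begin{proof}
Let $Z$ be the lower left and $E$ the upper right corner. The two edges in question correspond to maps $f'_!g'^*Z\to E\to g^*f_!Z$. Their composite is the Beck--Chevalley map, hence invertible.
\end{proof}

\section{The local-to-global principle}\label{sec:local-global}
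In this section we prove Theorem~\ref{thm:B} in the following precise form. Since $1\in\FG$ is terminal, an object $c\in\Cc(1)$ is the same as a global functor $*\to\Cc$ from the terminal global category, and we denote all of its restrictions by $c$ again.

\begin{theorem}\label{thm:local-global}
Let $\Cc$ be an equivariantly cocomplete global category and let $c\in\Cc(1)$. Assume that evaluation at $c$ is an equivalence
\[
\Hom^\cc(\Cc|_G,\Ee)\iso\Ee(G)^\simeq
\]
for every finite group $G$ and every weakly stable $G$-category $\Ee$. Then evaluation at $c$ is an equivalence $\uFun^\cc_{\Glo}(\Cc,\Dd)\iso\Dd$ for every weakly stable global category $\Dd$.
\end{theorem}

\begin{construction}\label{constr:pushforward}
Let $\alpha\colon Y\to X$ be any map in $\FG$. For a $Y$-category $\Ee$ we define an $X$-category by
\[
(\alpha_*\Ee)(T)=\Ee(Y\times_XT).
\]
Since $Y\times_X-\colon\FF_X\to\FF_Y$ preserves finite coproducts and pullbacks, $\alpha_*$ preserves equivariant cocompleteness, weak stability, and equivariantly cocontinuous functors.

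For a global category $\Cc$, restricting along the projections $Y\times_XT\to T$ gives an $X$-functor $r_\alpha\colon\Cc|_X\to\alpha_*(\Cc|_Y)$. If $\Cc$ is equivariantly cocomplete, then $r_\alpha$ is equivariantly cocontinuous by conditions (1) and (3) of Definition~\ref{def:cocomplete}.
\end{construction}

\begin{lemma}\label{lem:end}
For global categories $\Cc$ and $\Dd$ there is a natural equivalence
\begin{equation}\label{eq:end}
\Hom(\Cc,\Dd)\simeq\lim_{\alpha\colon Y\to X}\Hom\big(\Cc|_X,\alpha_*(\Dd|_Y)\big),
\end{equation}
with the limit taken over the twisted arrow category of $\FG^\op$. If $\Cc$ and $\Dd$ are equivariantly cocomplete, it restricts to an equivalence with $\Hom^\cc$ in place of $\Hom$ on both sides.
\end{lemma}
\begin{proof}
Let $\Aa\subset\Ar(\FG)$ be the full subcategory of the arrow category spanned by the faithful functors, with source and target maps $s,t\colon\Aa\to\FG$. The functor $s$ has the fully faithful left adjoint $X\mapsto\id_X$, so it is a localization. Thus $\Hom(\Cc,\Dd)\simeq\Hom(s^*\Cc,s^*\Dd)$, the latter formed in $\Fun(\Aa^\op,\Cat)$.

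The functor $t$ is a cartesian fibration with fibers $\FF_X$ and transport given by pullback. By the dual of \cite[Corollary~3.2.2.12]{HTT} (see also \cite[Proposition~7.3]{GHN}), $\Fun(\Aa^\op,\Cat)$ is therefore the category of sections of a cartesian fibration $\Mm\to\FG^\op$ with fibers $\Fun(\FF_X^\op,\Cat)$ and transport $\alpha_*$. A morphism $\Ee\to\Ee'$ of $\Mm$ over $\alpha\colon Y\to X$ is thus a transformation $\Ee\to\alpha_*\Ee'$, and the section corresponding to $s^*\Cc$ sends $X$ to $\Cc|_X$ and $\alpha$ to $r_\alpha$.

The mapping space between two sections is the fiber of their mapping space in $\Fun(\FG^\op,\Mm)$ over the identity transformation of $\id_{\FG^\op}$. Applying the end formula in $\Fun(\FG^\op,\Mm)$ and in $\Fun(\FG^\op,\FG^\op)$ and taking fibers gives \eqref{eq:end}. By construction, the component of a global functor $F$ at $\alpha$ is $r_\alpha\circ F|_X$, and the transition map for $Y'\xrightarrow{\beta}Y\xrightarrow{\alpha}X\xrightarrow{\gamma}X'$ is composition in $\Mm$ with $r_\beta$ and $r_\gamma$, that is,
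\[
\Phi\longmapsto\gamma_*\alpha_*(r_\beta)\circ\gamma_*(\Phi)\circ r_\gamma.
\]

In the equivariantly cocomplete case, Construction~\ref{constr:pushforward} shows that the transition maps preserve the subspaces $\Hom^\cc$. As these are unions of path components, their limit is the space of those $F$ for which every $r_\alpha\circ F|_X$ is equivariantly cocontinuous. This holds if $F$ is equivariantly cocontinuous, and the converse follows by taking $\alpha=\id_X$ for all $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local-global}]
For $X=\coprod_kBG_k$, an $X$-category is a tuple of $G_k$-categories. The hypothesis therefore holds with any finite groupoid in place of $G$. By Lemma~\ref{lem:end} and its naturality with respect to $c\colon *\to\Cc$, the evaluation map $\Hom^\cc(\Cc,\Dd)\to\Hom(*,\Dd)\simeq\Dd(1)^\simeq$ is the limit of the evaluation maps
\[
\Hom^\cc\big(\Cc|_X,\alpha_*(\Dd|_Y)\big)\longrightarrow\Hom\big(*,\alpha_*(\Dd|_Y)\big).
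\]
Each of these is an equivalence because $\alpha_*(\Dd|_Y)$ is a weakly stable $X$-category. We conclude by Remark~\ref{rk:cores}.
\end{proof}

\section{The universal property of pointed \texorpdfstring{$G$}{G}-spaces}\label{sec:spaces}
We will obtain both spaces and spectra from the following construction.

\begin{construction}\label{constr:model}
Let $\mathbf M$ be a cocomplete $1$-category. Suppose that for each finite group $G$ we are given a combinatorial model structure on $\Fun(BG,\mathbf M)$, such that restriction along any homomorphism is left Quillen and restriction along an injective one is also right Quillen. Taking products over components gives model structures on $\Fun(T,\mathbf M)$ for all $T\in\FG$, and localizing the subcategories of cofibrant objects yields a global category.

This global category is equivariantly presentable. Indeed, its values are presentable and its restrictions are cocontinuous by \cite[\S1.3.4]{HA}. For faithful $f\colon U\to T$, the left Kan extension is given by
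\begin{equation}\label{eq:induction}
(f_!Z)(t)=\coprod_{[u,\;f(u)\cong t]}Z(u),
\end{equation}
a coproduct over the discrete homotopy fiber of $f$ at $t$. Both $f_!$ and $f^*$ are left Quillen, so the adjunction $f_!\dashv f^*$ restricts to cofibrant objects and descends, with its unit and counit, to the localizations. Beck--Chevalley maps can therefore be computed before localizing. For a pullback \eqref{eq:pullback} they are isomorphisms by \eqref{eq:induction}, since $f$ and $f'$ have the same fibers.
\end{construction}

Applied to pointed simplicial sets with the usual equivariant model structures (weak equivalences and fibrations are detected on all fixed points), this gives the global category $\uS$, whose value at $G$ is the category $\Ss_{G,*}$ of pointed $G$-spaces.

The next result is a pointed form of a theorem of Shah \cite{Shah} and Martini--Wolf \cite[Theorem~7.1.1]{MartiniWolf}. We include the standard argument via free fibrations, which has the advantage of applying directly to the above model.

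\begin{proposition}\label{prop:spaces}
Let $\Ee$ be a pointed equivariantly cocomplete $X$-category. Then evaluation at $S^0$ is an equivalence $\Fun^\cc(\uS|_X,\Ee)\iso\Ee(X)$.
\end{proposition}
\begin{proof}
By Remark~\ref{rk:cores} we may work with cores. Let $\uF$ be the $X$-category $T\mapsto\Fun(T,\Fin)\simeq\FF_T$. Adding a basepoint defines an $X$-functor $(-)_+\colon\uF\to\uS|_X$, which commutes with induction by \eqref{eq:induction}.

\emph{Step 1: Reduction to finite sets.} The category of finite $H$-sets is obtained from the orbit category $\Orb_H$ by freely adding finite coproducts. By Elmendorf's theorem \cite{Elmendorf}, $\Ss_{H,*}$ is the category of pointed presheaves on $\Orb_H$, which is the free pointed cocomplete category on $\Orb_H$.\footnote{Pointed presheaves on $O$ are the presheaves on $O^\triangleright$ that are contractible at the cone point. Cocontinuous functors out of this localization correspond to functors on $O^\triangleright$ sending the cone point to an initial object, and for a pointed target these are just functors on $O$.} Restriction along $(-)_+$ thus identifies cocontinuous functors from $\Ss_{H,*}$ to a pointed cocomplete category with functors on finite $H$-sets that preserve finite coproducts. By the end formula over the connected objects of $\FF_X$, it then also identifies fiberwise cocontinuous $X$-functors $\uS|_X\to\Ee$ with $X$-functors $\uF\to\Ee$ that preserve finite coproducts fiberwise. Finite coproducts are inductions along fold maps, so Lemma~\ref{lem:generators} shows that $\Hom^\cc(\uS|_X,\Ee)$ is the space of $X$-functors $\uF\to\Ee$ commuting with induction.

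\emph{Step 2: Finite sets.} The fibration $\Un\uF$ is the target map $\Ar(\FF_X)\to\FF_X$, which is the free cocartesian fibration on the identity of $\FF_X$ by the dual of \cite[Theorem~4.5]{GHN}. In other words, functors $\Phi\colon\Ar(\FF_X)\to\Un\Ee$ over $\FF_X$ that preserve cocartesian edges correspond to arbitrary sections $e$ of $\Un\Ee$, via $e(T)=\Phi(\id_T)$.

We claim that $\Phi$ preserves cartesian edges if and only if $e$ sends all maps to cartesian edges. The condition is necessary since every edge $\id_{U'}\to\id_U$ is cartesian. Conversely, a cartesian edge $f'\to f$ of $\Ar(\FF_X)$ is a pullback \eqref{eq:pullback}, over which we have a square
\[
\begin{tikzcd}
e(U')\arrow[r]\arrow[d]&\Phi(f')\arrow[d]\\
e(U)\arrow[r]&\Phi(f)
\end{tikzcd}
\]
with cocartesian rows. If its left edge is cartesian, so is its right edge by Lemma~\ref{lem:square}. This proves the claim. Finally, as $X$ is terminal in $\FF_X$, evaluation at $X$ identifies the space of cartesian sections with $\Ee(X)^\simeq$.
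\end{proof}

\begin{construction}\label{constr:tensor}
Let $\Ee$ be as in the proposition. The internal hom of $X$-categories from $\uS|_X$ to $\Ee$ is given at $T$ by the category of $T$-functors $\uS|_T\to\Ee|_T$. The equivariantly cocontinuous ones form a full $X$-subcategory, which evaluation at $S^0$ maps equivalently to $\Ee$ by Proposition~\ref{prop:spaces}. The inverse equivalence is adjunct to an $X$-functor
\[
\otimes\colon\uS|_X\times\Ee\longrightarrow\Ee.
\]
By construction $S^0\otimes-$ is the identity of $\Ee$, and for $E\in\Ee(T)$ the $T$-functor $-\otimes E$ is the unique equivariantly cocontinuous one sending $S^0$ to $E$. In terms of fibrations, the tensor product of a cocartesian edge of $\Un\uS|_X$ with a cartesian edge of $\Un\Ee$ over the same map is therefore cocartesian. In particular, there are equivalences
\begin{equation}\label{eq:orbit}
f_!f^*E\simeq f_!(S^0\otimes f^*E)\iso f_!S^0\otimes E,
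\end{equation}
natural in $E$.
\end{construction}

\begin{lemma}[Projection formula]\label{lem:projection}
Let $f\colon U\to T$ be a map in $\FF_X$, let $A\in\uS(T)$, and let $Z\in\Ee(U)$. Then the Beck--Chevalley map $f_!(f^*A\otimes Z)\to A\otimes f_!Z$ is invertible.
\end{lemma}
\begin{proof}
The map is natural in $A$ and both sides are cocontinuous in $A$. We may thus assume $A=g_!S^0$ for some $g\colon T'\to T$ in $\FF_X$. Over the pullback \eqref{eq:pullback} we have squares
\[
\begin{tikzcd}
S^0\arrow[r]\arrow[d]&S^0\arrow[d]\\
f^*A\arrow[r]&A
\end{tikzcd}
\qquad\text{and}\qquad
\begin{tikzcd}
g'^*Z\arrow[r]\arrow[d]&g^*f_!Z\arrow[d]\\
Z\arrow[r]&f_!Z
\end{tikzcd}
\]
in $\Un\uS|_X$ and $\Un\Ee$. By Lemma~\ref{lem:square}, the first has cartesian rows and cocartesian columns, and the second has cartesian columns and cocartesian rows. Their tensor product has cocartesian columns by Construction~\ref{constr:tensor}, and its top row is cocartesian as $S^0\otimes-$ is the identity. By cancellation, its bottom row $f^*A\otimes Z\to A\otimes f_!Z$ is cocartesian as well, which is the claim.
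\end{proof}

\section{Invertibility of spheres}\label{sec:spheres}
We now come to the one step of the argument that makes use of weak stability. Representation spheres of finite groups are finite $G$-CW complexes, so the following implies Theorem~\ref{thm:C}.

\begin{theorem}\label{thm:invertible}
Let $\Ee$ be a weakly stable $G$-category, and let $A$ be a finite pointed $G$-CW complex such that $A^H$ is homotopy equivalent to a sphere for every $H\subset G$. Then $L=A\otimes-\colon\Ee(G)\to\Ee(G)$ is an equivalence.
\end{theorem}
\begin{proof}
We argue by induction on the order of $G$. Throughout, $i$ ranges over the inclusions of \emph{proper} subgroups $H\subsetneq G$. Let $\Ii\subset\Ee(G)$ be the smallest stable subcategory that is closed under colimits and contains all objects $i_!Z$, and let $\Nn\subset\Ee(G)$ be the stable subcategory of objects killed by every $i^*$. By adjunction, mapping spectra from objects of $\Ii$ to objects of $\Nn$ vanish. Hence $\Ii\cap\Nn=0$.

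\emph{Step 1: $L$ has a right adjoint $R$, and both $L$ and $R$ preserve $\Ii$ and $\Nn$.} Consider the class of $B\in\Ss_{G,*}$ for which $B\otimes-$ has these properties. It contains $S^0$. It also contains $G/H_+$ for proper $H$: the functor $G/H_+\otimes-$ is $i_!i^*$ by \eqref{eq:orbit}, which takes values in $\Ii$, vanishes on $\Nn$, and is its own right adjoint by weak stability. Finally, the class is closed under finite colimits, because a finite colimit of left adjoints is left adjoint to the corresponding finite limit of right adjoints. So it contains $A$.

Write $\eta$ and $\varepsilon$ for the unit and counit of $L\dashv R$. We will show that they are invertible.

\emph{Step 2: $\eta$ and $\varepsilon$ are invertible on $\Nn$.} The quotient $A/A^G$ is built from cells with proper isotropy, so $(A/A^G)\otimes-$ vanishes on $\Nn$. If $A^G\simeq S^d$, the restriction of $L$ to $\Nn$ is therefore $A^G\otimes-\simeq\Sigma^d$, which is an equivalence $\Nn\to\Nn$. The claim follows since the adjunction restricts to $\Nn$ by Step~1.

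\emph{Step 3: $\eta$ and $\varepsilon$ are invertible on $\Ii$.} By induction, $L_H=i^*A\otimes-$ is an equivalence of $\Ee(H)$; let $R_H$ be its right adjoint. The map $i_!L_H\to Li_!$ is invertible by Lemma~\ref{lem:projection}, and hence so is its total mate $i^*R\to R_Hi^*$. Together with $L_Hi^*\simeq i^*L$, this identifies $i^*\eta$ and $i^*\varepsilon$ with the unit and counit of $L_H\dashv R_H$, which are invertible. Thus the cofibers of $\eta_E$ and $\varepsilon_E$ lie in $\Nn$ for every $E$. For $E\in\Ii$ they also lie in $\Ii$ by Step~1, so they vanish.

\emph{Step 4: Isotropy separation.} Let $E\mathcal P$ be the universal space for the family of proper subgroups (empty if $G=1$), and let $\widetilde{E\mathcal P}$ be the cofiber of $E\mathcal P_+\to S^0$. Any $E\in\Ee(G)$ sits in a cofiber sequence
\[
E\mathcal P_+\otimes E\longrightarrow E\longrightarrow\widetilde{E\mathcal P}\otimes E.
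\]
The first term lies in $\Ii$ because $E\mathcal P$ is built from cells with proper isotropy. The last term lies in $\Nn$ because each $i^*\widetilde{E\mathcal P}$ is contractible. As $L$ and $R$ are exact, Steps~2 and~3 show that $\eta_E$ and $\varepsilon_E$ are invertible.
\end{proof}

\section{The universal property of equivariant spectra}\label{sec:spectra}
We equip $G$-objects in symmetric spectra of simplicial sets with Hausmann's projective stable model structure for a complete $G$-set universe \cite[Theorem~4.8]{Hausmann}, and we write $\Sp_G$ for the localization. Let $S^\rho=\bigwedge_GS^1$ be the sphere of the regular representation. We will use the following classical facts.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The model structure is combinatorial and stable. The functors $\Sigma^\infty$ and $S^\rho\wedge-$ are left Quillen. So is restriction along any homomorphism, and restriction along an injective homomorphism is also right Quillen \cite[Section~4 and 5.1--5.3]{Hausmann}.
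\item\label{S2} The functor $S^\rho\wedge-$ is an equivalence of $\Sp_G$, and the $\Sigma^\infty G/H_+$ are compact generators of this stable category \cite[Section~4, in particular Proposition~4.9]{Hausmann}.
\item\label{S3} For finite pointed $G$-CW complexes $A$ and $B$, the map
\[
\colim_n\,[S^{n\rho}\wedge A,S^{n\rho}\wedge B]^G\longrightarrow[\Sigma^\infty A,\Sigma^\infty B]^G
\]
induced by $\Sigma^\infty$ and \ref{S2} is bijective. This is the usual description of stable maps between finite complexes \cite{LMS,MandellMay}. It carries over along the Quillen equivalence with orthogonal $G$-spectra \cite[Section~7]{Hausmann}, whose left adjoint commutes with $\Sigma^\infty$ and $S^\rho\wedge-$.
\item\label{S4} (Wirthm\"uller isomorphism) For a subgroup inclusion $i\colon H\hookrightarrow G$ and $Z\in\Sp_H$, the projection of $G_+\wedge_HZ$ onto the wedge summand $Z$ of the trivial coset is adjunct to an equivalence $i_!Z\to i_*Z$ in $\Sp_G$. See \cite{Wirthmuller} and \cite[II.6]{LMS}, or \cite[Proposition~3.7]{Hausmann} for the present model.
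\end{enumerate}

By \ref{S1}, Construction~\ref{constr:model} applies to symmetric spectra. The result is the global category $\uSp$ of \cite[Section~9.1]{CLL_Partial}, and $\mathbb S=\Sigma^\infty S^0\in\uSp(1)$.

\begin{lemma}\label{lem:stable}
The global category $\uSp$ is equivariantly presentable and equivariantly stable.
\end{lemma}
\begin{proof}
It is equivariantly presentable by Construction~\ref{constr:model}, so the right adjoints $f_*$ exist, and it is fiberwise stable by \ref{S1}. To see that $\Nm_f$ is invertible for faithful $f\colon U\to T$, we may assume $T$ is connected. Let $f_k$ be the restrictions of $f$ to the components of $U$. Then $\Nm_f\colon\coprod_kf_{k!}Z_k\to\prod_kf_{k*}Z_k$ is the diagonal matrix with entries $\Nm_{f_k}$, and these are invertible by \ref{S4}.

We may thus take $f_*=f_!$, with counit $\nu_f$. Given a pullback \eqref{eq:pullback}, let $b\colon f'_!g'^*\to g^*f_!$ and $b'\colon g^*f_!\to f'_!g'^*$ be the Beck--Chevalley maps for the left and right adjoints, respectively. The second is characterized by $\nu_{f'}\circ f'^*b'\simeq g'^*\nu_f$. The first matches up the wedge summands in \eqref{eq:induction}, so that $g'^*\nu_f\circ f'^*b=\nu_{f'}$. Hence $b'b\simeq\id$, and $b'$ is invertible since $b$ is.
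\end{proof}

\begin{construction}
Fix a finite group $G$. Smashing with the restrictions of $S^\rho$ defines $G$-endofunctors $\sigma$ of $\uS|_G$ and $\uSp|_G$, and $\Sigma^\infty\colon\uS|_G\to\uSp|_G$ commutes with them, already before localization. All three $G$-functors are equivariantly cocontinuous, since they come from left Quillen functors commuting with the wedges in \eqref{eq:induction}. The restriction of $\rho$ to a subgroup $H$ is a positive multiple of the regular representation of $H$, so $\sigma$ is an equivalence of $\uSp|_G$ by \ref{S2}. We therefore get a cocone on the sequence
\begin{equation}\label{eq:telescope}
\uS|_G\xrightarrow{\;\sigma\;}\uS|_G\xrightarrow{\;\sigma\;}\cdots
\end{equation}
whose legs are the equivariantly cocontinuous functors $u_n=\sigma^{-n}\Sigma^\infty\colon\uS|_G\to\uSp|_G$.
\end{construction}

The next lemma is a well-known reformulation of \ref{S2} and \ref{S3}, compare \cite[Appendix~C]{GepnerMeier}.

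\begin{lemma}\label{lem:telescope}
For each $H\subset G$, this cocone exhibits $\Sp_H$ as the colimit of $\Ss_{H,*}\xrightarrow{\sigma}\Ss_{H,*}\xrightarrow{\sigma}\cdots$ among cocomplete categories and cocontinuous functors. The images of the $u_n$ generate $\Sp_H$ under colimits.
\end{lemma}
\begin{proof}
Write $\rho=1\oplus\bar\rho$. The objects $u_n(S^{n\bar\rho}\wedge H/K_+)\simeq\Sigma^{-n}\Sigma^\infty H/K_+$ generate $\Sp_H$ under colimits by \ref{S2}, proving the second claim.

The functor $\sigma$ preserves the subcategory $\Ss^{\mathrm{fin}}_{H,*}$ of finite complexes. Let $\Ww$ be the colimit of the restricted sequence in $\Cat$. This is also its colimit among finitely cocomplete categories and right exact functors \cite[Proposition~5.5.7.11]{HTT}. The induced right exact functor $u\colon\Ww\to\Sp_H$ takes compact values by \ref{S2}, and it is fully faithful on homotopy categories by \ref{S3}. As $S^\rho\simeq\Sigma S^{\bar\rho}$, every object of $\Ww$ is a suspension, so $u$ induces loop maps on mapping spaces. These are bijective on $\pi_k=[\Sigma^k-,-]$ for all $k\ge0$, whence $u$ is fully faithful. Its cocontinuous extension $\Ind(\Ww)\to\Sp_H$ is then fully faithful \cite[Proposition~5.3.5.11]{HTT}, and hence an equivalence by the first paragraph.

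The lemma follows because $\Ind(\Ss^{\mathrm{fin}}_{H,*})\simeq\Ss_{H,*}$, and because cocontinuous functors from $\Ind(\mathcal B)$ to an arbitrary cocomplete category correspond to right exact functors on $\mathcal B$, for every small finitely cocomplete $\mathcal B$ \cite[Proposition~5.3.6.2 and Example~5.3.6.8]{HTT}.
\end{proof}

\begin{theorem}\label{thm:G-spectra}
For every weakly stable $G$-category $\Ee$, evaluation at $\mathbb S$ is an equivalence $\Fun^\cc(\uSp|_G,\Ee)\iso\Ee(G)$.
\end{theorem}
\begin{proof}
We may again work with cores. Colimits in diagram categories are pointwise, so Lemma~\ref{lem:telescope} exhibits $\uSp|_G$ as the colimit of \eqref{eq:telescope} with respect to fiberwise cocontinuous $G$-functors. By Lemma~\ref{lem:generators}, such a functor $F\colon\uSp|_G\to\Ee$ commutes with induction if and only if all $Fu_n$ do. Thus
\[
\Hom^\cc(\uSp|_G,\Ee)\simeq\lim\Big(\cdots\xrightarrow{\,\sigma^*}\Hom^\cc(\uS|_G,\Ee)\xrightarrow{\,\sigma^*}\Hom^\cc(\uS|_G,\Ee)\Big).
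\]
By Proposition~\ref{prop:spaces}, evaluation at $S^0$ identifies each term with $\Ee(G)^\simeq$, with inverse $E\mapsto-\otimes E$. Under this identification $\sigma^*$ sends $E$ to $\sigma(S^0)\otimes E=S^\rho\otimes E$, so it is an equivalence by Theorem~\ref{thm:invertible}. The projection from the limit to the last term is therefore an equivalence, and this projection is evaluation at $u_0(S^0)=\mathbb S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The first assertion is Lemma~\ref{lem:stable}. Theorem~\ref{thm:G-spectra} shows that $(\uSp,\mathbb S)$ satisfies the hypothesis of Theorem~\ref{thm:local-global}. This gives the second assertion, since equivariantly stable global categories are weakly stable.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:local-global} works verbatim with `equivariantly cocomplete' in place of `weakly stable,' and that of Proposition~\ref{prop:spaces} works without basepoints. Together they also recover the universal property of the global category of equivariant spaces \cite[Theorem~5.3]{CLL_Partial}. The results of that article on $\Gamma$-spaces and on general clefts are not needed for Theorem~\ref{thm:A}, and we do not reprove them.
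\end{remark}

\end{document}
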